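\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[$\W_{N+1}$-constraints from one cubic equation]{The $\W_{N+1}$-constraints for the $A_N$-singularity from one cubic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

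\begin{abstract}
We give a short proof of the theorem of Bakalov and Milanov that the total descendant potential of the $A_N$-singularity satisfies the $\W_{N+1}$-constraints. A commutator identity reduces the theorem to the Virasoro constraints and one cubic equation. The residue theorem yields these equations up to errors, which are scalars and a first order operator. The string equation then forces the errors to vanish, so they never have to be computed. The proof uses no analytic continuation of phase factors or propagators, and no structure theory of $\W$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of E.~Witten and M.~Kontsevich \cite{W,Ko}, the generating function $\D_\pt$ of intersection numbers on $\overline{\mathcal M}_{g,n}$ is annihilated by half of the Virasoro algebra \cite{DVV,KS}. A.~Givental \cite{G1,G2} attached to each semi-simple Frobenius manifold a total descendant potential, built from copies of $\D_\pt$. For the $A_N$-singularity this potential $\D_{A_N}$ describes intersection numbers on the moduli of $(N+1)$-spin curves \cite{FSZ}, and it satisfies a larger system of equations, the $\W_{N+1}$-constraints.

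Several proofs of the last fact are known. One combines Givental's theorem \cite{G3} that $\D_{A_N}$ solves the $(N+1)$-KdV hierarchy with the work of M.~Adler and P.~van Moerbeke \cite{AM}. B.~Bakalov and T.~Milanov gave a direct proof with vertex operators \cite{BM1}, and later a proof for all simple singularities with twisted representations of vertex algebras \cite{BM2}. Another route passes through topological recursion \cite{DOSS,BE,BBCCN,CCGG}; see \cite{GJYZ} for recent related work. These proofs have to control the corrections to normal ordering that Givental's operators produce. This is done through the periods of the phase form in \cite{G3,BM1}, through analytic continuation of propagators in \cite{BM2}, and by matching the $R$-matrix with the Bergman kernel in topological recursion.

We show that this work can be avoided. It is enough to treat operators of order at most three, and for them only the shape of the corrections matters.

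\subsection{Formulation of the main result}
Let $h=N+1$, and let $\T=\C^N$ be the space of polynomials
\[
f_t(x)=x^h/h+t^1x^{N-1}+\dots+t^N .
\]
The isomorphisms $T_t\T\cong\C[x]/(f_t')$, $\p\mapsto\p f_t$, and the residue pairing of the form $dx$ make $\T$ a Frobenius manifold \cite{D}, with product $\bullet$. Take flat coordinates $\tau^i$ vanishing at $t=0$ such that $\p_i=\p/\p\tau^i$ equals $v_i=x^{N-i}$ there. They identify all tangent spaces with $H=\C[x]/(x^N)$. We have $(v_i,v_j)=\delta_{i+j,h}$, and the unit is $\one=v_N$.

Let $x_a$, $1\le a\le h$, be the roots of $f_t(x)=\la$. The \emph{periods} are defined by
\[
\bigl(I^{(0)}_a(t,\la),v_i\bigr)=\frac{\p_if_t(x_a)}{f_t'(x_a)},\qquad
I^{(n)}_a=\p_\la^nI_a^{(0)},\qquad
\phi_a(t,\la)=\sum_{n\in\Z}I_a^{(n)}(-z)^n .
\]
Since $\deg\p_if_t\le h-2$, we have $\sum_aI_a^{(0)}=0$. So the expansion of $I_a^{(0)}$ at $\la=\infty$ has no integral powers of $\la$, and for $n<0$ we integrate it term by term.

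Put $\q=\sum_{k\ge0}q_kz^k$ with $q_k=\sum_iq_k^iv_i$. For $\tau\in H$ the \emph{Fock space} is
\[
\F_\tau=\C((\ep))[[q_0-\tau,\,q_1+\one,\,q_2,\dots]] .
\]
Let $\Omega(\phi,\phi')=\res_{z=0}(\phi(-z),\phi'(z))\,dz$. Split $\phi\in H[[z,z^{-1}]]$ as $\phi_-+\phi_+$, according to negative and non-negative powers of $z$, and set
\[
\wh\phi=\wh\phi_-+\wh\phi_+,\qquad \wh\phi_-=\ep^{-1}\Omega(\q,\phi_-),\qquad \wh\phi_+=\ep\,\p_{\phi_+},
\]
where $\p_{\phi_+}$ is the derivative in the direction $\phi_+$. The normal ordering $\no{\ }$ puts derivatives to the right. With $s$ a formal variable, the vertex operators and phase factors of \cite{BM1} are
\begin{align*}
\Gamma_a(\la,s)&=\no{\exp\bigl(\wh\phi_a(0,\la+s)-\wh\phi_a(0,\la)\bigr)},\\
c_a(\la,s)&=\exp\Bigl(-\frac12\int_1^\la\bigl(\delta_a(\xi),\delta_a(\xi)\bigr)\,d\xi\Bigr),\qquad
\delta_a(\xi)=I_a^{(0)}(0,\xi+s)-I_a^{(0)}(0,\xi).
\end{align*}
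The exponent of $c_a$ is half the integral of the phase form $\W_{a,a}$ of \cite{BM1} from $-\one$ to $-\la\one$, written out along the line $\C\one$.

The \emph{polar part} of a series in $\la^{\pm1}$ is the sum of its terms with negative powers. The series is \emph{regular} if its polar part is zero, and $\res$ denotes the coefficient of $\la^{-1}$. We say that $G\in\F_\tau$ satisfies the \emph{$\W_{A_N}$-constraints} if $\sum_ac_a(\la,s)\Gamma_a(\la,s)\,G$ is regular in $\la$.

\begin{theorem}[{\cite[Theorem 1.1]{BM1}}]\label{t1}
For every $N\ge1$, the potential $\D_{A_N}$ satisfies the $\W_{A_N}$-constraints.
\end{theorem}

The definition of $\D_{A_N}$ is recalled in Section \ref{s3}.

\subsection{The cubic constraint}
Introduce the \emph{currents} $J_a(t,\la)=\p_\la\wh\phi_a(t,\la)$, the function $\sigma=(h^2-1)/(12h^2\la^2)$, and the operators
\[
T(\la)=\frac12\sum_a\bigl(\no{J_a(0,\la)^2}+\sigma\bigr),\qquad
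L=\res T,\qquad
C=\frac13\res\sum_a\no{J_a(0,\la)^3}.
\]
Regularity of $T(\la)G$ expresses the Virasoro constraints, and $LG=0$ is the string equation.

\begin{theorem}\label{t2}
Let $G\in\F_\tau$. Suppose that the polar part of $T(\la)G$ is $\kappa(\la)G$ for some $\kappa\in\la^{-1}\C[[\la^{-1}]]$.
\begin{enumerate}
\item[a)] The series $T(\la)G$ is regular, and $LG=LCG=0$.
\item[b)] If also $CG=0$, then $G$ satisfies the $\W_{A_N}$-constraints.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{s2}. In Section \ref{s5} we check the hypothesis for $\D_{A_N}$, and find that in the ancestor variables $C$ acts on the potential like some operator $\wh\varphi$. The equation $LC\D_{A_N}=0$ from part a) then gives $\varphi=0$.

\subsection{Final remark}
We quote four standard facts, each stated where it is used: the Boson--Fermion correspondence, the basic properties of Givental's operators, the Picard--Fuchs equations, and the Virasoro constraints for $\D_\pt$.

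Several ideas come from earlier work. Passing to ancestors and then to the critical values is the strategy of \cite{G3,BM1}, and Lemma \ref{periods} is Givental's. The local Virasoro constraints appear in \cite{BM2,M}. Deriving higher equations from linear and quadratic ones at a simple branch point is familiar from topological recursion \cite{BE,BBCCN}. Generating $\W$-constraints by commutators, and removing constants in the same way, is standard for KP $\tau$-functions \cite{FKN,AM,vdL}. What we have not found elsewhere is the reduction of Theorem \ref{t1} to the single operator $C$, combined with the removal of its operator-valued error by the string equation.

\section{From the cubic constraint to $\W_{A_N}$}\label{s2}

In this section $t=0$. We write $\zeta=(h\la)^{1/h}$ and $w=(h(\la+s))^{1/h}$, and the index $a$ labels the branch of $\zeta$.

\subsection{Bosonic variables}
We have $(I_a^{(0)},v_i)=\zeta^{-i}$. For $n=(k+1)h-i$ with $k\ge0$ and $1\le i\le N$, put
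\[
y_n=\frac{q_k^i}{\ep\,(h-i)(2h-i)\cdots((k+1)h-i)} .
\]
Differentiating and integrating $\zeta^{-i}$, we find
\begin{equation}\label{boson}
\wh\phi_a=\sum_{n>0,\ h\nmid n}\Bigl(-y_n\zeta^n+\frac{\zeta^{-n}}n\frac{\p}{\p y_n}\Bigr),
\end{equation}
and therefore
\begin{equation}\label{string}
L=\frac{(q_0,q_0)}{2\ep^2}+\sum_{k,i}q^i_{k+1}\frac{\p}{\p q_k^i}.
\end{equation}
Adjoin new variables $y_h,y_{2h},\dots$ to $\F_\tau$, and let $\Phi(\zeta)$ be the sum \eqref{boson} taken over all $n>0$. Put $\Gamma(w,\zeta)=\no{e^{\Phi(w)-\Phi(\zeta)}}$ and $Y_a=\p_\la\Phi(\zeta)$.

Each operator coefficient in $\la$ and $s$ below is normally ordered, of bounded degree in the $y_n$ and $\p/\p y_n$, and homogeneous for $\deg y_n=n$. Such an operator $P$ preserves $\C[y]$. It also acts on the enlarged Fock space, where each Taylor coefficient of $PG$ is a finite combination of Taylor coefficients of $G$. Hence commutation relations may be checked on $\C[y]$.

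\subsection{The phase factors}
With $\ell=\log(1+s/\la)$, define
\[
\rho(\la,s)=\frac{s\,(w\zeta)^{-N/2}}{w-\zeta}=\frac{\sinh(\ell/2)}{h\sinh(\ell/2h)}
=1+\frac{\sigma}2s^2+\frac{\sigma'}4s^3+O(s^4).
\]
We have
\[
\bigl(I_a^{(0)}(0,\la+s),I_a^{(0)}(0,\la)\bigr)=\sum_{i=1}^Nw^{-i}\zeta^{i-h}
=\frac{\zeta^{-N}-w^{-N}}{w-\zeta}=-\p_\la\log(w-\zeta),
\]
and at $s=0$ this sum equals $\p_\la\log\zeta^N$. Thus $(\delta_a,\delta_a)=-2\p_\la\log\rho$, which gives $c_a=\rho(\la,s)/\rho(1,s)$. Define operators $X_k(\la)$ and $Q_k$ by
\[
X(\la,s)=\frac{\rho}{s}\sum_a\Gamma(w,\zeta)=\frac hs+\sum_{k\ge0}X_k(\la)\frac{s^k}{k!},\qquad Q_k=\res X_k .
\]
For $G\in\F_\tau$, setting $y_h=y_{2h}=\dots=0$ in $XG$ gives $s^{-1}\rho(1,s)\sum_ac_a\Gamma_aG$. So $G$ satisfies the $\W_{A_N}$-constraints if all $X_kG$ are regular.

Taylor expansion in $s$ gives
\[
X_0=\sum_aY_a,\qquad X_1=\frac12\sum_a\bigl(\no{Y_a^2}+Y_a'+\sigma\bigr),\qquad
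Q_2=\res\sum_a\Bigl(\frac13\no{Y_a^3}+\sigma Y_a\Bigr),
\]
since the other terms of $X_2$ are total derivatives. An element $G\in\F_\tau$ does not depend on the new variables. When these operators act on it, we may therefore replace $Y_a$ by $J_a+p$, where $p=-\p_\la\sum_my_{mh}(h\la)^m$ is regular and independent of $a$. As $\sum_aJ_a=0$, we obtain for $G\in\F_\tau$
\begin{equation}\label{low}
\begin{aligned}
X_0G&=hp\,G, & X_1G&=TG+\tfrac h2(p^2+p')G,\\
Q_1G&=LG, & Q_2G&=CG+2\res(p\,TG).
\end{aligned}
\end{equation}

\subsection{Two commutators}
The Boson--Fermion correspondence \cite[Lecture 5]{KR} provides fields $\psi(\zeta)$ and $\psi^*(w)$ on a space containing $\C[y]$, with
\[
[\psi^*(w),\psi(\zeta)]_+=\sum_{n\in\Z}w^{-n-1}\zeta^n,\qquad [\psi,\psi]_+=[\psi^*,\psi^*]_+=0 .
\]
On $\C[y]$ one has $\psi^*(w)\psi(\zeta)=\Gamma(w,\zeta)/(w-\zeta)$, expanded for $|w|>|\zeta|$. The fermionic normally ordered product is obtained by subtracting the scalar $1/(w-\zeta)$.

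\begin{lemma}\label{comm}
For all $k\ge0$ we have $[Q_1,X_k]=X_k'$ and $[Q_2,X_k]=2X_{k+1}'-X_k''$.
\end{lemma}

\begin{proof}
Put $\chi=\zeta^{-N/2}\psi(\zeta)$, $\chi^*=\zeta^{-N/2}\psi^*(\zeta)$ and $D_\zeta=\zeta^{-N}\p_\zeta=\p_\la$. Then $X$ is a scalar plus $\sum_a\no{\chi^*(w)\chi(\zeta)}$. Since $\res\sum_ag(\zeta)=\res_\zeta g(\zeta)\zeta^Nd\zeta$, up to an additive constant
\[
Q_r=\res_\zeta\no{(D_\zeta^r\chi^*)\,\chi}\zeta^Nd\zeta .
\]
The anticommutation relations give $[Q_r,\chi^*]=D_\zeta^r\chi^*$ and, after integration by parts, $[Q_r,\chi]=-(-D_\zeta)^r\chi$. Therefore
\[
[Q_r,\chi^*(w)\chi(\zeta)]=\bigl(D_w^r-(-D_\zeta)^r\bigr)\chi^*(w)\chi(\zeta).
\]
Apart from the factor $(w\zeta)^{-N/2}$, the matrix entries of both sides are rational in $w$ and $\zeta$. We may thus re-expand them in $s$ and sum over $a$. In the variables $(\la,s)$ we have $D_w=\p_s$ and $D_\zeta=\p_\la-\p_s$. Hence $[Q_1,X]=\p_\la X$ and $[Q_2,X]=(2\p_s\p_\la-\p_\la^2)X$.
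\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We shall use that a series is regular whenever its derivative in $\la$ is regular.

a) By \eqref{low}, the polar part of $X_1G$ is $\kappa G$. In particular $Q_1G=\kappa_1G$, where $\kappa_1=\res\kappa$. Lemma \ref{comm} gives $X_1'G=(Q_1-\kappa_1)X_1G$, whose polar part is $\kappa\,(Q_1-\kappa_1)G=0$. So $X_1G$ and $TG$ are regular. Now \eqref{low} gives $Q_1G=LG=0$ and $Q_2G=CG\in\F_\tau$. Finally $[Q_1,Q_2]=\res X_2'=0$, so $LCG=Q_1Q_2G=Q_2Q_1G=0$.

b) Now $Q_2G=0$, and Lemma \ref{comm} gives
\[
2\,\p_\la(X_{k+1}G)=\p_\la^2(X_kG)+Q_2(X_kG).
\]
Since $X_0G$ is regular, so is every $X_kG$, by induction on $k$.
\end{proof}

\section{Givental's formula}\label{s3}

\subsection{The operators $S$ and $R$}
Let $t\in\T$ be any point at which the critical points $\xi_i$ of $f_t$ are non-degenerate, and let $\tau\in H$ be its flat coordinate vector. Put $u^i=f_t(\xi_i)$ and $\Delta_i=f_t''(\xi_i)$. The vectors $e_i=\sqrt{\Delta_i}\,\p/\p u^i$ form an orthonormal basis of $H$. Let $E=\sum_iu^i\p/\p u^i$ and $\mu(v_i)=(i/h-1/2)v_i$.

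The series $S=1+S_1z^{-1}+\cdots$ is the solution of $z\p_iS=v_i\bullet S$ with $S|_{t=0}=1$. It satisfies $S_1\one=\tau$. There is a unique series $R=1+R_1z+\cdots$ with coefficients in $\operatorname{End}H$ such that each $F=e^{u^j/z}Re_j$ solves
\begin{equation}\label{frob}
z\p_iF=v_i\bullet F,\qquad (z\p_z+E)F=\mu F .
\end{equation}
Both $S$ and $R$ preserve $\Omega$. For these facts see \cite{G1} and \cite[Sections 5, 6]{G3}.

\subsection{Quantization}
We recall the following from \cite{G2}. For an infinitesimal symplectic transformation $A$, let $\wh A$ be the normally ordered quantization of the Hamiltonian $\frac12\Omega(A\,\cdot,\cdot)$, and put $\wh{e^A}=e^{\wh A}$. Then
\begin{equation}\label{conj}
[\wh A,\wh\phi\,]=\wh{A\phi},\qquad \wh S\,\wh\phi\,\wh S^{-1}=\wh{S\phi},\qquad \wh R\,\wh\phi\,\wh R^{-1}=\wh{R\phi}.
\end{equation}
Moreover $\wh S^{-1}G(\q)=e^{W(\q)/\ep^2}G((S\q)_+)$ for a certain quadratic form $W$. After a constant factor is discarded, this is an isomorphism $\F_0\to\F_\tau$.

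The operator \eqref{string} is $L=-\wh{z^{-1}}$. The transformations $z^{-1}$ and $\log S$ commute. Their quantizations contain no second derivatives, so the cocycle of the quantization vanishes on this pair. Hence
\begin{equation}\label{L}
L\wh S=\wh SL,\qquad [L,\wh\phi\,]=-\wh{z^{-1}\phi}.
\end{equation}

\subsection{The potentials}
Let
\[
\D_\pt(\ep;\q)=\exp\sum_{g,n}\frac{\ep^{2g-2}}{n!}\int_{\overline{\mathcal M}_{g,n}}\prod_{j=1}^n\bigl(\q(\psi_j)+\psi_j\bigr),\qquad
\phi_\pt(\la)=\sum_{n\in\Z}(-z)^n\p_\la^n(2\la)^{-1/2}.
\]
The Witten--Kontsevich theorem in its Virasoro form \cite{Ko,DVV,KS} says that
\begin{equation}\label{WK}
\Bigl(\no{(\p_\la\wh\phi_\pt)^2}+\frac1{16\la^2}\Bigr)\D_\pt\quad\text{is regular in }\la .
\end{equation}
The total ancestor and descendant potentials are
\[
\A=\wh R\,\cZ,\qquad \D_{A_N}=\wh S^{-1}\A,\qquad\text{where}\quad
\cZ=\prod_{i=1}^N\D_\pt\bigl(\sqrt{\Delta_i}\,\ep;\sqrt{\Delta_i}\,(\q,e_i)\bigr).
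\]
This is Givental's formula as used in \cite{BM1}. We have absorbed the matrix $\Psi$ into the basis $e_i$. We have also omitted a constant factor, and the operator $\exp\wh{U/z}$ with $U=\operatorname{diag}(u^i)$, which fixes $\cZ$ by the string equation.

Put $\bar q_k=q_k+\delta_{k,1}\one$. Give $\ep$ the \emph{weight} $3/2$, and $\bar q_k^i$ the weight $1-k$. The operator $\wh{vz^n}$ then has weight $n+1/2$ for all $v\in H$ and $n\in\Z$. Consequently the $z^j$-term of $\log R$ quantizes to an operator of weight $j\ge1$. So $\wh R$ is defined on series with weights bounded below, and acts on them coefficientwise by finite sums.

\begin{lemma}\label{tame}
Let $\varphi\in H[[z,z^{-1}]]$.
\begin{enumerate}
\item[a)] A normally ordered product of operators of the form $\wh\varphi$ can be applied to $\A$. Each coefficient of the result at a monomial in $\ep,\bar q$ is a polynomial in finitely many coefficients of the factors.
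\item[b)] If $\wh\varphi\,\A=0$, then $\varphi_-=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dim\overline{\mathcal M}_{g,n}=3g-3+n$, the series $\cZ$ has weight $0$. Hence all monomials of $\A$ have weight $\ge0$, and the constant term of $\A$ is $1$. Only finitely many monomials of weight $\ge0$ have a given degree in $\ep$ and a given degree in $\bar q$. This proves a).

All monomials of $\wh\varphi_+\A$ have positive weight, while $\ep^{-1}$ and $\ep^{-1}\bar q_k^i$ have negative weight. So if $\wh\varphi\,\A=0$, the latter monomials do not occur in $\wh\varphi_-\A$. The coefficient of $\ep^{-1}$ in $\wh\varphi_-\A$ is $\Omega(\q,\varphi_-)\,(1+O(\bar q))$. It follows that $\Omega(\q,\varphi_-)$, which is affine in $\bar q$, vanishes.
\end{proof}

\section{Symplectic action on the currents}\label{s4}

\subsection{The periods}
The primitivity of $dx$ and the homogeneity of $f_t$ are expressed by the Picard--Fuchs equations \cite[Section 5]{G3}:
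\begin{equation}\label{PF}
z\p_i\phi_a=v_i\bullet\phi_a,\qquad (z\p_z+\la\p_\la+E)\phi_a=(\mu-\tfrac12)\phi_a .
\end{equation}
Given a critical point $\xi_i$, let $x_a,x_b$ be the two roots that tend to it as $\la\to u^i$. Put $\phi_\alpha=(\phi_a+\phi_b)/2$ and $\phi_\beta=(\phi_a-\phi_b)/2$, and define $I^{(n)}_\alpha,I^{(n)}_\beta,J_\alpha,J_\beta$ in the same way. Parts b) and c) of the next lemma are Theorems 2 and 3 of \cite{G3}; we include the short proofs.

\begin{lemma}\label{periods}
\begin{enumerate}
\item[a)] $I_a^{(n)}$ is the value at $x_a$ of a rational function of $x$, independent of $a$, whose finite poles lie among the $\xi_i$.
\item[b)] At $\la=\infty$ we have $\phi_a(t,\la)=S\phi_a(0,\la)$.
\item[c)] At $\la=u^i$ the coefficients of $\phi_\alpha$ are holomorphic. For a suitable order of $a$ and $b$, we have $\phi_\beta=Re_i\,\phi_\pt(\la-u^i)$.
\end{enumerate}
\end{lemma}

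\begin{proof}
a) For $n\ge0$ this follows from $\p_\la=(1/f_t')\p_x$. Suppose that $n<0$ and that $f_t'I^{(n+1)}$ is a polynomial in $x$, as it is for $n=-1$. Let $g$ be a polynomial primitive of it. Then $\sum_ag(x_a)$ has derivative $\sum_aI_a^{(n+1)}=0$, so we can normalize $g$ to make this sum vanish. Now $g(x_a)$ has no integral powers of $\la$ at infinity, so it equals $I_a^{(n)}$.

b) By \eqref{PF}, the series $S^{-1}\phi_a$ does not depend on $t$.

c) By a), $I_\alpha^{(n)}$ is even and $I_\beta^{(n)}$ is odd in $\sqrt{\la-u^i}$. The definition of $I_a^{(0)}$ gives $I_a^{(0)}=e_i\,(2(\la-u^i))^{-1/2}+O(1)$. Thus $I_\alpha^{(0)}$ is holomorphic, and so are its derivatives and primitives. Write
\[
I_\beta^{(0)}=\sum_{k\ge0}A_k(-\p_\la)^{-k}(2(\la-u^i))^{-1/2},\qquad A_0=e_i .
\]
Parity excludes constants of integration, so $\phi_\beta=A(z)\phi_\pt(\la-u^i)$ with $A=\sum A_kz^k$. The series $\phi_\pt(\la-u)$ is killed by $z\p_u-1$ and by $z\p_z+\la\p_\la+u\p_u+\frac12$. Hence \eqref{PF} says that $e^{u^i/z}A$ solves \eqref{frob}. By uniqueness, $A=Re_i$.
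\end{proof}

\subsection{Normal ordering}
From now on $J_a$ means $J_a(t,\la)$. We write $J^-$ and $J^+$ for the multiplication and differentiation parts of a current $J$. The sign $\equiv$ denotes equality modulo series whose coefficients lie in $\C[[\la-u^i]]$.

\begin{lemma}\label{wick}
\begin{enumerate}
\item[a)] There are scalar series $\omega_a\in\C[[\la^{-1/h}]]$ such that
\[
\wh S\no{J_a(0,\la)^2}\wh S^{-1}=\no{J_a^2}+\omega_a,\qquad
\wh S\no{J_a(0,\la)^3}\wh S^{-1}=\no{J_a^3}+3\omega_aJ_a .
\]
\item[b)] For each $i$ there is $\kappa_i\in(\la-u^i)^{-1}\C[(\la-u^i)^{-1}]$ such that $\no{J_\beta^2}\A\equiv\kappa_i\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M$ is either multiplication by a linear function or a derivation with constant coefficients. The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{BCH}
e^{\eta(J^--M)}e^{\eta(J^++M)}=e^{\eta^2[J,M]/2}\no{e^{\eta J}}.
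\end{equation}

a) By \eqref{conj} and Lemma \ref{periods} b), conjugation by $\wh S$ takes $J_a^\pm(0,\la)$ to $J_a^\pm\pm M$. Here $M$ is the quantization of $\bigl(S(\p_\la\phi_a(0,\la))_+\bigr)_-$, a multiplication operator with coefficients $O(\la^{-1})$. The coefficient of $\p/\p q_k^j$ in $J_a$ is $O(\la^{-k-1})$, so $\omega_a=[J_a,M]$ converges $\la^{-1}$-adically. Now compare the coefficients of $\eta^2$ and $\eta^3$ in \eqref{BCH}.

b) Let $\gamma=e_i\,\p_\la\phi_\pt(\la-u^i)$. The operator in \eqref{WK} is unchanged when $\q$ and $\ep$ are rescaled by the same factor. Hence $\no{\wh\gamma^{\,2}}\cZ\equiv-\frac1{16}(\la-u^i)^{-2}\cZ$. By \eqref{conj} and Lemma \ref{periods} c), conjugation by $\wh R$ takes $\wh\gamma_\pm$ to $J_\beta^\pm\pm M$. Here $-M$ is the quantization of $(R\gamma_-)_+$, a derivation with coefficients $O((\la-u^i)^{-1/2})$. Since
\begin{equation}\label{order}
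[\p/\p q_k^j,J_\beta]=O\bigl((\la-u^i)^{k-1/2}\bigr),
\end{equation}
the scalar $[J_\beta,M]$ converges in $\C((\la-u^i))$. By \eqref{BCH}, $\wh R\no{\wh\gamma^{\,2}}\cZ=(\no{J_\beta^2}+[J_\beta,M])\A$, and b) follows.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

Write $\D=\D_{A_N}$. In three steps we verify the hypothesis of Theorem \ref{t2} and the equation $C\D=0$.

\subsection{Passing to ancestors}
Put $B_r=\sum_a\no{J_a^r}\A$ for $r=2,3$. Lemma \ref{wick} a) gives
\begin{equation}\label{anc}
\wh S\,T\D=\frac12B_2+\frac12\sum_a(\omega_a+\sigma)\A,\qquad
\wh S\,C\D=\frac13\res B_3+\res\sum_a\omega_aJ_a\A .
\end{equation}
By Lemmas \ref{tame} a) and \ref{periods} a), each coefficient of $B_r$ has the form $\sum_ag(x_a)$, where $g$ is rational and has its finite poles among the $\xi_i$. So it is a rational function of $\la$. It equals a polynomial plus the sum, over all critical points $\xi_i$, of the principal part at $u^i$ of $g(x_a)+g(x_b)$. Here $x_a,x_b$ are the two roots meeting at $\xi_i$.

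\subsection{The poles at the critical values}
Fix $i$ and substitute $J_a=J_\alpha+J_\beta$ and $J_b=J_\alpha-J_\beta$. The series $\no{J_\alpha^r}\A$ have holomorphic coefficients, by Lemmas \ref{tame} a) and \ref{periods} c). Hence
\[
\no{J_a^2+J_b^2}\A\equiv2\no{J_\beta^2}\A\equiv2\kappa_i\A,\qquad
\no{J_a^3+J_b^3}\A\equiv6\no{J_\alpha J_\beta^2}\A .
\]
The first formula shows that $B_2-2\sum_i\kappa_i\A$ has polynomial coefficients. By \eqref{anc}, the polar part of $T\D$ is a scalar series times $\D$. Theorem \ref{t2} a) now gives
\begin{equation}\label{LC}
L\D=0,\qquad LC\D=0 .
\end{equation}

For the second formula, use $\no{J_\alpha J_\beta^2}=J_\alpha^-\no{J_\beta^2}+\no{J_\beta^2}J_\alpha^+$. The coefficients of $J_\alpha^-$ are holomorphic, so $J_\alpha^-\no{J_\beta^2}\A\equiv\kappa_iJ_\alpha^-\A$. Differentiating Lemma \ref{wick} b) with respect to $q=q_k^j$ gives
\[
\no{J_\beta^2}\p_q\A\equiv\kappa_i\,\p_q\A-2\,[\p_q,J_\beta]\,J_\beta\A .
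\]
Multiply this by the coefficient of $\p_q$ in $J_\alpha^+$, which is holomorphic, and sum over $q$. At each monomial in $\ep,\bar q$, the first two sums are finite by Lemma \ref{tame} a), and the third converges $(\la-u^i)$-adically by \eqref{order}. The sum of the regular remainders therefore converges too, and is regular. With the scalar series $P_i=[J_\alpha^+,J_\beta^-]$ we get
\[
\no{J_\alpha J_\beta^2}\A\equiv(\kappa_iJ_\alpha-2P_iJ_\beta)\A .
\]
The operator on the right is linear in the currents. Since $\res B_3$ is the sum of the residues of $B_3$ at the critical values, \eqref{anc} becomes
\begin{equation}\label{error}
\wh S\,C\D=\wh\varphi\,\A,
\end{equation}
where $\varphi\in H[[z,z^{-1}]]$ is given by
\[
\varphi=\res\sum_a\omega_a\p_\la\phi_a+\sum_i\res_{\la=u^i}\bigl(2\kappa_i\p_\la\phi_\alpha-4P_i\p_\la\phi_\beta\bigr)d\la .
\]

\subsection{The error vanishes}
The operator $L$ commutes with $\wh S$, so \eqref{LC} and \eqref{error} give $L\A=0$ and $L\wh\varphi\,\A=0$. By \eqref{L} it follows that $\wh{z^{-1}\varphi}\,\A=0$. Commuting with $L$ repeatedly, we obtain
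\[
\wh{z^{-n}\varphi}\,\A=0\qquad\text{for all }n\ge1 .
\]
By Lemma \ref{tame} b), $(z^{-n}\varphi)_-=0$ for all $n\ge1$, which means that $\varphi=0$. Thus $C\D=0$, and Theorem \ref{t1} follows from Theorem \ref{t2} b).\qed

\end{document}
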